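\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\idle}{\mathsf{skip}}
\newcommand{\open}{\mathsf{open}}
\newcommand{\close}{\mathsf{close}}
\newcommand{\cur}{\,|\,}

\begin{document}
\title{A Short Proof that the Hyperbolic Domino Problem Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the domino problem of the hyperbolic plane is
undecidable, all tiles being copies of one regular heptagon with coloured sides.
The question goes back to Robinson, in 1971, and it was settled in 2007 by
Margenstern and by Kari. Our proof starts from the halting problem. It needs
neither a geometric hierarchy, nor an arithmetic coding, nor Hooper's immortality
theorem. The rows of the tiling serve as pushdown stacks, and a recursive program
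of five instructions keeps restarting the computation.
\end{abstract}

\section{Introduction}

Wang~\cite{wang} asked for an algorithm deciding whether a finite set of squares
with coloured sides tiles the Euclidean plane. Berger~\cite{berger} showed that
there is none. Robinson~\cite{robinson1} simplified Berger's argument and asked
what happens in the hyperbolic plane, where he later proved undecidability for
tilings required to contain a given tile~\cite{robinson2}. The problem without
this requirement was solved in 2007, independently, by
Margenstern~\cite{margenstern1} and by Kari~\cite{kari}. Margenstern builds a
hierarchy of computing regions in the tiling by regular heptagons; see
\cite{margenstern2} for a revised construction and \cite{goodman} for another
hierarchical one.

We give a new proof of the result, in Margenstern's strong form.

\begin{thm}\label{undec}
No algorithm decides, given a finite set of regular hyperbolic heptagons with
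vertex angle $2\pi/3$ and coloured sides, whether copies of them tile the
hyperbolic plane so that adjacent tiles agree on the colour of their common side.
This holds whether or not mirror images count as copies.
\end{thm}

The general tiling problem, in which the marked tiles may have other shapes,
contains this one, so it is undecidable too.

Section~2 explains the plan. Section~3 organizes the heptagons into rows.
Section~4 introduces stack machines, and Section~5 turns a Turing machine into a
stack machine which has an infinite run exactly when the Turing machine does not
halt. Section~6 implements a stack in the rows, and Section~7 assembles the tiles.
Section~8 draws two corollaries.

The closest earlier work is Kari's proof, the simplest one known to us. It starts
from Hooper's theorem~\cite{hooper}, by which it is undecidable whether a Turing
machine runs forever from some configuration, infinite tapes being allowed. It
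converts the machine into a piecewise affine map, codes real numbers by balanced
sequences, and recovers orbits from tilings by averaging. It takes place in a
tiling by non-regular pentagons whose rows exactly double. Its transfer to rows
which grow unevenly, as rows of heptagons do, takes a further
construction~\cite{abm}; see also~\cite{bartholdi}.

From Kari we keep the idea of performing one step of a machine per row, with no
control over the initial configuration. From Hooper we keep the idea of guarding
against bad configurations by recursive calls. What we believe to be new is the
local rule of Section~6, which replaces the affine maps, the balanced sequences
and the averaging, and the short program of Section~5, which replaces Hooper's
construction.

\section{The general strategy}

The regular heptagon with vertex angle $2\pi/3$ tiles the hyperbolic plane, three
tiles meeting at each vertex. As $\pi$ is not a multiple of $2\pi/3$, every tiling
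by this heptagon is side to side, hence congruent to the tessellation $\{7,3\}$,
the {\bf heptagrid}. The coloured heptagons of a given finite set are called
{\bf prototiles}. By K\"onig's lemma, if they tile arbitrarily large balls of the
heptagrid, then they tile all of it.

This compactness is the source of the difficulty. We cannot require that a
computation starts at one particular place. We have to start computations again
and again, and to make sure that some of them last long.

We separate this task from the geometry. Given a Turing machine~$M$, we construct
a machine~$N$ with four stacks and a set~$S$ of prototiles, and we prove that
\[
M \text{ does not halt}
\iff N \text{ has an infinite run}
\iff S \text{ tiles the plane}.
\]
The run of~$N$ may start from any configuration.

Besides K\"onig's lemma, we use two classical facts. It is undecidable whether a
deterministic Turing machine with a one-way infinite tape halts when started on
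the blank tape. A complete, simply connected surface of curvature~$-1$ is
isometric to the hyperbolic plane (the Killing--Hopf theorem,
see~\cite{stillwell}).

\section{The frame: the heptagrid and its rows}

\subsection{Signs}

It is convenient to give each side of a prototile a {\bf sign}, $+$ or~$-$, as
well as a colour. Adjacent signed tiles match if their common side has equal
colours and opposite signs. The next lemma serves only to return to plain colours.

\begin{lem}\label{signs}
From a finite set~$S$ of signed prototiles one can compute a finite set~$S'$ of
plainly coloured prototiles which tiles the plane if and only if $S$ does.
\end{lem}

\begin{proof}
Number the sides of each prototile cyclically by $\mathbb Z/7$. To get a prototile
of~$S'$, take one of~$S$ and choose a mark $m\in\{1,\dots,8\}$ for it. For each
side~$i$, choose also $m_i\in\{1,\dots,8\}$ and $j_i\in\mathbb Z/7$, with
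$m_i\ne m$ and $m_i\ne m_{i+1}$. If side~$i$ had colour~$c$ and
sign~$\varepsilon$, its new colour consists of $c$ and the unordered pair
$\{(m,i,\varepsilon),(m_i,j_i,-\varepsilon)\}$.

Given a tiling by~$S$, mark the tiles greedily so that neighbours get different
marks. Let $m_i$ be the mark of the neighbour across side~$i$, and $j_i$ the
number of that side in the neighbour. This gives a tiling by~$S'$.

In a tiling by~$S'$, the neighbour across side~$i$ of a tile of mark~$m$ either
has mark~$m_i$ and the opposite sign on this side, or has mark~$m$ and also gives
this side the number~$i$. It suffices to exclude the second case. Suppose that it
occurs, and consider the third tile at one end of the side. This tile also has
mark~$m$, since otherwise two consecutive ones of its $m_i$ would equal~$m$. So
each of the three sides at this vertex has the same number in its two tiles. These
three numbers differ pairwise by $\pm1$ modulo~$7$, which is impossible.
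\end{proof}

\subsection{Rows}

We name the sides of a heptagon, counter-clockwise, in one of two ways, which come
from Margenstern's Fibonacci trees~\cite{margenstern1}:
\begin{center}
\begin{tabular}{ll}
{\bf white}: & father, left, son, son, son, nephew, right;\\
{\bf black}: & father, uncle, left, son, son, nephew, right.
\end{tabular}
\end{center}
A side between two named tiles is {\bf admissible} if its two names are father and
son, or uncle and nephew, or left and right. The neighbours of a tile are named
after its sides, and its sons are numbered in the order listed. Every tile has at
least two sons. A {\bf row} is a sequence of tiles $(x_i)_{i\in\mathbb Z}$ in
which $x_{i+1}$ is the right neighbour of~$x_i$. A periodic row is a {\bf ring}.

\begin{lem}\label{rows}
{\rm(i)} If all the tiles are named and all the sides are admissible, then the
sons of the tiles of a row, taken in order, form a row.

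{\rm(ii)} All the tiles of the heptagrid but one can be named so that the sides
between them are admissible and they form disjoint rings $r_0,r_1,\dots$, where
$r_{n+1}$ consists of the sons of~$r_n$, taken in order.
\end{lem}

\begin{proof}
(i) Let $x$ be a tile, $x'$ its right neighbour and $z$ its nephew. These three
tiles share a vertex. Consider the side between $x'$ and~$z$. In~$z$ it is next to
the uncle side, so it is the father or the left side. In~$x'$ it is next to the
left side, so it is the father, the uncle or the first son side. Only father and
son is admissible, so $z$ is the first son of~$x'$. The position of these sides
also shows that $x$, $x'$ and~$z$ have the same orientation: all or none of them
are mirror images. Thus every tile is oriented like its right neighbour and like
its first son.

Let $y$ be a son of~$x$ oriented like~$x$. The right side of~$y$ comes just before
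its father side. So the right neighbour of~$y$ is the tile following~$y$
around~$x$: the next son of~$x$, or $z$ if $y$ is the last son. That tile is again
oriented like~$x$. Starting from the first son of~$x$, we obtain~(i).

(ii) We build the heptagrid by gluing. Surround one heptagon by a ring~$r_0$ of
seven white ones, father sides inwards. Given~$r_n$, attach a new heptagon by its
father side to each son side of~$r_n$, a black one for a first son and a white one
otherwise. Glue the right side of each new tile to the left side of the next one.
Glue the uncle side of each new black tile to the nephew side of the left
neighbour of its father. This adds an annulus~$r_{n+1}$, and exactly three
heptagons now meet at each vertex of the outer boundary of~$r_n$. The union of all
these heptagons is a complete, simply connected surface of curvature~$-1$. So it
is the hyperbolic plane, tiled by the heptagrid.
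\end{proof}

\section{A parenthesis on stacks}

A {\bf stack machine} has finitely many stacks, each with a finite alphabet. Its
program is a finite directed graph, whose vertices are called {\bf states} and
whose edges are called {\bf transitions}. Each transition performs an operation
$\push\ s$ or $\pop\ s$ on one stack, and the empty operation $\idle$ on the
others. The operation $\pop\ s$ is possible only if the symbol~$s$ is on top of
the stack. A {\bf run} starts in any state, with any infinite word in each stack,
and follows possible transitions. The machine need not be deterministic.

Consider a sequence of operations on one stack. Read the pushes as opening
brackets and the pops as closing brackets, disregarding their symbols. Some pops
are then matched with earlier pushes. The sequence is {\bf coherent} if every
matched pop has the same symbol as its push.

\begin{lem}\label{coherent}
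A stack machine has an infinite run if and only if its graph has an infinite path
whose operations on each stack form a coherent sequence.
\end{lem}

\begin{proof}
A matched pop removes the symbol written by its push, and the $k$-th unmatched pop
removes the $k$-th symbol of the initial word. So a run is coherent. Conversely,
given a coherent path, put in each stack the symbols of its unmatched pops, in
order, continued arbitrarily if they are finitely many.
\end{proof}

\section{The nested computations}

Fix a deterministic Turing machine~$M$ with a one-way infinite tape, initial
state~$q_0$ and blank symbol~$\square$. An attempt to leave the tape counts as
halting. We construct a machine~$N$ with four stacks.

The idea is as follows. A call of~$N$ receives a pile of tokens. It spends them,
one for each step of a fresh computation of~$M$, and then gives them back while
undoing the computation. At each step it makes a recursive call, to which it lends
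the tokens already spent. Such recursive calls are Hooper's
device~\cite{hooper}, see also~\cite{kariollinger,smart}, and cleaning up by
running backwards is Bennett's~\cite{bennett}. The program is short because stacks
let us insert a fresh tape in bounded time, and because we may guess how to undo a
step.

\subsection{The program}

Two of the stacks form the {\bf tape}. We write them as one word, with a
cursor~$|$ between their tops. A configuration of~$M$ is written $\#u\cur qv\#$,
where $q$ is the state and the head scans the first letter of~$v$. A {\bf move} is
an application of one of the rules
\[
\cur qx\;\to\; y\cur q',\qquad
z\cur qx\;\to\;\cur q'zy,\qquad
\cur q\#\;\to\;\cur q\square\#.
\]
The first two render the instructions of~$M$ which, in state~$q$, replace $x$
by~$y$, enter~$q'$ and go right or left respectively; $z$ is any tape letter
of~$M$. The third is present for every~$q$. Thus $M$ halts if and only if the
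sequence of moves from $\#\cur q_0\#$ is finite. A {\bf backward move} applies any
one of the rules in reverse. Moves and backward moves preserve the form
$\#u\cur qv\#$ and change nothing outside the two symbols~$\#$.

The other two stacks, $A$ and~$B$, contain {\bf tokens}~$\bullet$ and
{\bf markers} $F$ and~$U$. For a marker~$X$, define two mutually inverse actions:
\begin{center}
\begin{tabular}{ll}
$\open(X)$: & exchange the names $A$, $B$; push $X$ on $A$;
 insert $\#\cur q_0\#$;\\
$\close(X)$: & delete $\#\cur q_0\#$; pop $X$ from $A$;
 exchange the names $A$, $B$.
\end{tabular}
\end{center}
Insertion and deletion take place at the cursor. The machine~$N$ has two
{\bf modes}, also written $F$ (forward) and~$U$ (undo), and five instructions:
\begin{center}
\begin{tabular}{cclc}
\hline
 & mode & actions & new mode\\
\hline
(1) & $F$ & pop $\bullet$ from $B$; make a move; $\open(F)$ & $F$\\
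(2) & $F$ & check that a marker is on top of $B$ & $U$\\
(3) & $U$ & pop $\bullet$ from $A$; $\open(U)$ & $F$\\
(4) & $U$ & $\close(F)$; push $\bullet$ on $A$ & $F$\\
(5) & $U$ & $\close(U)$; make a backward move; push $\bullet$ on $B$ & $U$\\
\hline
\end{tabular}
\end{center}
This is a stack machine. Its state records the mode and which stack is currently
called~$A$. The check in~(2) pops a marker and pushes it back. Each instruction,
for each choice of rule or marker, is then a fixed string of pushes and pops,
which we realize as a path through new intermediate states. After dropping
finitely many transitions, an infinite run is a sequence of whole instructions.

\subsection{The calls}

Between two instructions, we describe~$N$ by a triple $(X,a,b)$. Here $X$ is the
mode, and $a,b\in\mathbb N\cup\{\infty\}$ are the numbers of tokens above the
topmost marker in $A$ and in~$B$.

Read $\open$ and $\close$ as brackets. A {\bf call} begins with an $\open$ and
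ends with the matching $\close$, if there is one. Just after the $\open$ the
triple is $(F,0,n)$ for some $n\le\infty$, the {\bf size} of the call. A call is
{\bf clean} if it ends and leaves all the stacks as it found them.

The marker ensures that a clean call begun by~(1) is ended by~(4), and that one
begun by~(3) is ended by~(5). We name a clean call together with these two
instructions a {\bf round}. So there are two kinds of rounds:
\begin{center}
\begin{tabular}{lll}
$(F,a,b)\to(F,a+1,b-1)$, & with one move & and a call of size $a$;\\
$(U,a,b)\to(U,a-1,b+1)$, & with one backward move & and a call of size $a-1$.
\end{tabular}
\end{center}

\begin{lem}\label{calls}
{\rm(i)} In an infinite run, every call of finite size is clean. If the run has a
call of size $n\le\infty$, then at least $n$ moves are possible from
$\#\cur q_0\#$.

{\rm(ii)} If $M$ does not halt, every call of finite size can be carried out
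cleanly.
\end{lem}

\begin{proof}
(i) For finite~$n$ we use induction. In mode~$F$, only (1) can apply if $b>0$, and
only (2) if $b=0$. In mode~$U$, only (3) can apply if $a>0$, and only a $\close$
if $a=0$. So the call has to proceed as follows:
\[
(F,0,n)\xrightarrow{\ n\text{ rounds}\ }(F,n,0)\xrightarrow{\ (2)\ }
(U,n,0)\xrightarrow{\ n\text{ rounds}\ }(U,0,n)\xrightarrow{\ \close\ }
\]
Indeed, the inner calls have sizes $0,1,\dots,n-1,n-1,\dots,1,0$, so each of them
is clean by the induction hypothesis. The first $n$ rounds make $n$ moves from
$\#\cur q_0\#$. At the end, $A$ and~$B$ are as they were just after the $\open$.
The tape has changed only between the two~$\#$ inserted by the $\open$, and the
$\close$ is possible only if this part is $\#\cur q_0\#$ again. Hence the call is
clean.

If $n=\infty$, the inner calls have the finite sizes $0,1,2,\dots$ So the rounds
of the first kind go on forever and make infinitely many moves.

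(ii) Use the same induction. The $n$ moves are possible, and we choose the
backward moves which undo them in reverse order.
\end{proof}

\begin{lem}\label{immortal}
The machine $N$ has an infinite run if and only if $M$ does not halt.
\end{lem}

\begin{proof}
If $M$ does not halt, start from $(F,0,\infty)$ with $\#\cur q_0\#$ at the cursor.
By Lemma~\ref{calls}(ii), we can perform rounds forever.

Suppose now that only $T$ moves are possible from $\#\cur q_0\#$, and that $N$ has
an infinite run. By Lemma~\ref{calls}(i), all its calls have size at most~$T$ and
are clean. So the run splits into consecutive pieces of three sorts: outermost
rounds, instructions~(2), and {\bf stray returns}, that is, instructions (4)
or~(5) whose $\close$ is unmatched. We look at the triples between the pieces.

We always have $a\le T+1$. Indeed, if $a>0$, the next piece, or the one after an
instruction~(2), is a round whose call has size $a$ or $a-1$.

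Rounds increase~$a$ in mode~$F$ and decrease it in mode~$U$, and only a stray
return leads out of mode~$U$. So there are infinitely many stray returns. Each of
them has one of the forms
\[
(U,0,b)\to(F,b+1,b')\qquad\text{or}\qquad(U,0,b)\to(U,b,b'+1),
\]
where $b'$ counts the tokens uncovered by the removal of the marker. The bound
on~$a$, applied just after the return, gives $b\le T+1$. So the sum $a+b$ is at
most $T+1$ just before each stray return. But each stray return increases this
sum, and the other pieces preserve it. This is a contradiction.
\end{proof}

\section{Implementing a stack in the hyperbolic plane}

Let $r_0,r_1,\dots$ be rows, each consisting of the sons of the previous one,
taken in order. Let each~$r_n$ be given an operation~$o_n$ on one fixed stack. We
want local rules which can be satisfied exactly when $(o_n)$ is coherent.

Information will travel down from each tile to its first son, much as
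in~\cite{robinson2}. This leaves the second sons free to receive new information.
A similar interleaving is used in~\cite{aubrunsablik} to record in one row the
rows above it. Here we also need to erase the most recent record and to find the
previous one.

A {\bf letter} is a triple $(s,\beta,\alpha)$, where $s$ is a stack symbol and
$\alpha,\beta$ are bits. It is {\bf awake} if $\alpha=1$ and {\bf asleep} if
$\alpha=0$. The awake letters represent the top of the stack. A {\bf filling}
gives each tile a {\bf content}, which is a letter or a blank, and it gives a bit
to each side between consecutive tiles of a row. For a tile with content~$c$, left
bit~$\lambda$ and right bit~$\rho$, we impose two rules.

\medskip\noindent
{\bf Rule 1.} If $c$ is blank, then $\lambda=\rho$. If $c=(t,\beta,\alpha)$, then
$\lambda=\beta$.

\medskip\noindent
{\bf Rule 2.} The contents of the first two sons are given by the table below, and
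further sons are blank. The only case missing from the table, an awake letter with
a symbol other than~$s$ in a row performing $\pop\ s$, is forbidden.
\begin{center}
\begin{tabular}{llll}
\hline
operation & content $c$ & first son & second son\\
\hline
$\idle$ & any & $c$ & blank\\[2pt]
$\push\ s$ & blank & blank & $(s,0,1)$\\
 & $(t,\beta,\alpha)$ & $(t,\beta,0)$ & $(s,\alpha,1)$\\[2pt]
$\pop\ s$ & blank & blank & blank\\
 & $(s,\beta,1)$ & blank & blank\\
 & $(t,\beta,0)$ & $(t,\beta,\rho)$ & blank\\
\hline
\end{tabular}
\end{center}
By Rule~1, $\rho$ is the bit~$\beta$ of the nearest letter to the right, if there
is one. So a push puts every letter to sleep and stores its former status in a new
letter just to its right. A pop erases the new letters and hands the status back.

\begin{lem}\label{stack}
If there is a filling, then $(o_n)$ is coherent. The converse holds when the rows
are pairwise disjoint.
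\end{lem}

\begin{proof}
We argue on positions in the rows, so repetitions of tiles do no harm. Call a
stretch $o_m,\dots,o_{n-1}$ {\bf balanced} if its pushes and pops are all matched
with one another. We claim that if the rules hold from $r_m$ to~$r_{n-1}$, then
the matched symbols in the stretch agree and $r_n$ is a {\bf copy} of~$r_m$. By
this we mean that each letter of~$r_m$ is found unchanged at the position of~$r_n$
reached through first sons, and that all the other positions are blank. A copy has
the same letters in the same order.

We use induction on the length. The claim is clear for the empty stretch and for
one $\idle$, and it passes to concatenations. There remains the case of
$\push\ s$, followed by a balanced stretch, followed by $\pop\ t$. In the row
after the push:
\begin{itemize}
\item[(a)] the old letters are asleep, and the new letters, of which there is one
for each position of~$r_m$, are awake and have the symbol~$s$;
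\item[(b)] the nearest letter to the right of an old letter is a new one, whose
$\beta$ is the former $\alpha$ of the old letter.
\end{itemize}
By the induction hypothesis, (a) and~(b) also hold in the row which performs the
pop. By~(a), we have $t=s$, and the pop erases exactly the new letters. By~(b) and
Rule~1, every old letter recovers its~$\alpha$. This proves the claim. As a push
and its matching pop delimit a balanced stretch, the first assertion follows.

Conversely, let $(o_n)$ be coherent. Leave $r_0$ blank and fill the rows one after
another. Once the contents of a row are known, give each side the bit~$\beta$ of
the nearest letter to its right, or~$0$ if there is none. This satisfies Rule~1,
in a ring as well. Rule~2 then determines the contents of the next row, provided
that the forbidden case does not occur. It does not occur at a matched pop: by the
claim and~(a), the awake letters have the symbol of the matching push, which is
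the right one by coherence. Before an unmatched pop, the operations consist of
balanced stretches and unmatched pops. Both take blank rows to blank rows, so this
pop meets no letter at all.
\end{proof}

\section{Completing the proof}

\subsection{The tiles}

We superpose four fillings, one for each stack of~$N$. From now on $c$, $\lambda$
and~$\rho$ are quadruples, with one entry per stack.

Choose a transition~$e$ of~$N$, from a state~$p$ to a state~$p'$. Choose $c$,
$\lambda$, $\rho$ which, for each stack, obey Rule~1 and avoid the forbidden case
of Rule~2 for the operation of~$e$ on this stack. Let $c_k$ be the contents which
Rule~2 assigns to the $k$-th son. For each such choice, the set~$S$ has one white
and one black prototile, with the following sides:
\begin{center}
\begin{tabular}{llll}
\hline
side with sign $-$ & colour & side with sign $+$ & colour\\
\hline
father & $(p,c)$ & $k$-th son & $(p',c_k)$\\
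left & $(e,\lambda)$ & right & $(e,\rho)$\\
uncle & $\ast$ & nephew & $\ast$\\
\hline
\end{tabular}
\end{center}
Colours on different lines of the table are different. The set~$S$ is finite and
computable from~$M$.

\subsection{Tilings and runs}

\begin{lem}\label{tilings}
The signed set $S$ tiles the plane if and only if $N$ has an infinite run.
\end{lem}

\begin{proof}
In a tiling by~$S$, the colours and signs make all the sides admissible. Take any
row~$r_0$. By Lemma~\ref{rows}(i), its successive generations of sons form rows
$r_1,r_2,\dots$ The left and right colours force all the tiles of~$r_n$ to carry
the same transition~$e_n$. The father and son colours force $e_{n+1}$ to start
where $e_n$ ends. So $(e_n)$ is an infinite path. For each stack the tiles carry a
filling, so the operations of the path are coherent by Lemma~\ref{stack}. By
Lemma~\ref{coherent}, $N$ has an infinite run.

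Conversely, take an infinite run, with transitions $e_0,e_1,\dots$ Assign $e_n$ to
the ring~$r_n$ of Lemma~\ref{rows}(ii). Lemmas \ref{coherent} and~\ref{stack} give
a filling for each stack, and these four fillings define matching tiles of~$S$ on
the whole heptagrid except one heptagon. This region contains arbitrarily large
balls, so $S$ tiles the plane. No mirror image is used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{undec}]
From~$M$ we compute $N$, then~$S$, then the plainly coloured set~$S'$ of
Lemma~\ref{signs}. By Lemmas \ref{signs}, \ref{tilings} and~\ref{immortal}, with
or without mirror images, $S'$ tiles the hyperbolic plane if and only if $M$ does
not halt. An algorithm for the domino problem would therefore decide the halting
problem.
\end{proof}

\section{Two corollaries}

As in~\cite{margenstern1}, we get a statement on Heesch numbers. For a set of
prototiles which does not tile the plane, take this number to be the largest
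radius of a ball of the heptagrid which it tiles.

\begin{thm}
No computable function of the set of prototiles bounds its Heesch number.
\end{thm}

\begin{proof}
With such a bound~$h$, we could decide the domino problem by trying all the ways
to tile a ball of radius~$h+1$.
\end{proof}

Section~6 only needs each tile to have two sons. This gives the next result, which
covers the binary tiling used by Kari. It should be compared with~\cite{abm},
where the rows have to come from a substitution with an expanding eigenvalue.

\begin{thm}
Fix a graph made of disjoint bi-infinite rows $r_n$, $n\in\mathbb Z$, in which
every vertex has at least $2$ and at most $d$ sons, the sons of~$r_n$ forming
$r_{n+1}$ in order. Given a finite set of labels and binary relations
$R_0,\dots,R_d$ on it, it is undecidable whether the vertices can be labelled so
that every vertex is related by~$R_0$ to its right neighbour, and by~$R_k$ to its
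$k$-th son whenever it has one.
\end{thm}

\begin{proof}
Take as labels the choices $(e,c,\lambda,\rho)$ of Section~7, and let the
relations express the matching of the left, right, father and son colours. As in
Lemma~\ref{tilings}, a labelling gives an infinite run of~$N$. Conversely, an
infinite run gives a labelling of the rows $r_n$ with $n\ge-m$, for every~$m$, and
hence one of the whole graph by compactness.
\end{proof}

\section{Conclusion}

Hyperbolicity is used for one purpose: every tile has a second son, so that a push
always finds room. The hierarchy, which earlier proofs either draw in the plane or
import from Hooper's theorem, is reduced to the five instructions of Section~5.

We have made no attempt to keep the number of prototiles small. We have also left
aside the finite and periodic tiling problems and the non-recursive tilings
discussed in~\cite{margenstern1}. It would be interesting to know whether stacks
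shorten those proofs too.

\end{document}
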